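# Short proofs for the two APN families of Li, Zhou, Li and Qu

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Zhou, Li and Qu constructed two infinite families of quadratic APN functions and proved the APN property by elimination. We give a short, self-contained proof for each family, under the original hypotheses. Up to an affine term, the first function records the characteristic polynomial of a trace-zero element of a cubic extension. For the second, an extra zero of a derivative would produce an invariant line or plane of a semilinear map that has none. Neither proof uses resultants, elimination or computer algebra.

## 1. The results and earlier work

Throughout, $q=2^m$, $K=\mathbb F_q$, $E=\mathbb F_{q^3}$, and $\operatorname{Tr}(w)=w+w^q+w^{q^2}$ is the trace from $E$ to $K$. A map $f$ between $\mathbb F_2$-spaces of the same finite dimension is *almost perfect nonlinear* (APN) if $f(z+a)+f(z)=b$ has at most two solutions for every $a\ne0$ and every $b$.

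The paper [1] has two main theorems. We prove both.

**Theorem A.** *Suppose that $\alpha\in K$ and that $T^3+T+\alpha$ has no root in $K$. Then*
$$F_\alpha(x,y)=\bigl(x^3+xy^2+\alpha y^3+xy,\ \ x^5+\alpha x^4y+(1+\alpha^2)xy^4+\alpha y^5+xy+\alpha x^2y^2\bigr)$$
*is APN on $K^2$. In particular, if $3\nmid m$, then*
$$F_1(x,y)=(x^3+xy^2+y^3+xy,\ \ x^5+x^4y+y^5+xy+x^2y^2)$$
*is APN.*

The particular case follows because the roots of $T^3+T+1$ lie in $\mathbb F_8\setminus\mathbb F_2$. It is [1, Theorem 5]. The extension to general $\alpha$ is due to Calderini, Li and Villa [2, Theorem 4], and needs no extra work in our proof.

**Theorem B** ([1, Theorem 6]). *Let $\gcd(s,m)=1$ and $v\in K^*$. Let $\mu\in E$ satisfy $\mu^{q^2+q+1}\neq1$, and suppose that $L(z)=z^{2^{m+s}}+\mu z^{2^s}+z$ permutes $E$. Then*
$$f(z)=L(z)^{q+1}+vz^{q+1}$$
*is APN on $E$.*

### Earlier proofs

The proofs of Theorem A in [1, 2] compute and factor a resultant of degree eight. They exclude its cubic factors using Williams' criterion for cubic equations, which requires further polynomial identities. In [2] the resultant is obtained with Magma.

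Recently Calderini [3], following Shi, Qu and Li [4], treated a switched variant of $F_\alpha$ by a matrix method. It converts the derivative equations into conditions on a twisted conjugate of a $2\times2$ matrix.

The only earlier proof of Theorem B that I know is the original one. It performs two eliminations and rests on factorizations and identities involving thirteen auxiliary expressions [1, Lemma 9]. Bartoli, Calderini, Polverino and Zullo [5] later proved that suitable parameters exist for every $m\ge3$.

### What is new

The contribution is the two proofs.

* For Theorem A, we show that $\alpha F_\alpha$, after adding an explicit affine map, has the Galois orbits of the trace-zero plane of $E$ as its fibres. The derivative equations are never expanded.
* For Theorem B, the derivative equation says that two cross products are proportional. Comparing the planes they determine replaces all the elimination.

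Section 4, which the main proofs do not need, gives two by-products. One is a short proof of Calderini's theorem on the switched variant. The other is a generalization of Theorem B with a converse.

Some ingredients have precedents. Proving that a quadratic map is APN by counting the solutions of $f(z+a)=f(z)$ is a known device; see Carlet, Gong and Tan [6], and also [7, 8]. Kölsch [9] showed that $F_\alpha$ without its $xy$ and $x^2y^2$ terms is 3-to-1 away from zero. Ma, Liu and Huang [10, Lemma 1] describe a different family, that of Göloğlu and Kölsch [8], by cross products and irreducible semilinear maps. They take its APN property from [8], but the quotient argument in Step 2 of Section 3 also appears in their lemma.

### The quadratic criterion

All our functions are *quadratic*, meaning that
$$B_f(a,z)=f(z+a)+f(z)+f(a)+f(0)$$
is additive in each variable. The nonempty fibres of $z\mapsto f(z+a)+f(z)$ are then cosets of $\ker B_f(a,\cdot)$, so they all have the same size. Hence:

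> **(Q)** A quadratic map $f$ is APN if, for each $a\ne0$, some fibre of $z\mapsto f(z+a)+f(z)$ has exactly two elements.

Adding an $\mathbb F_2$-affine map, or composing with additive bijections, preserves both being quadratic and being APN.

## 2. Proof of Theorem A

Let $H=\{w\in E:\operatorname{Tr}(w)=0\}$. For $w\in H$, define $S,N,P\in K$ and $G(w)\in K^2$ by
$$\chi_w(T)=(T+w)(T+w^q)(T+w^{q^2})=T^3+ST+N,$$
$$P=\chi_w(1)=1+S+N,\qquad G(w)=(P,\ SP).$$

**Step 1: for nonzero $a\in H$, the equation $G(w+a)=G(w)$ has exactly two solutions.**

Since $\operatorname{Tr}(1)=1$, no conjugate of $w$ equals $1$, so $P\ne0$. Thus $G(w)$ determines $P$, then $S$, then $N$. It follows that $G(w')=G(w)$ if and only if $\chi_{w'}=\chi_w$, that is, $w'\in\{w,w^q,w^{q^2}\}$. Using $w+w^q+w^{q^2}=0$, we get
$$G(w+a)=G(w)\iff a\in\{w+w^q,\ w+w^{q^2}\}=\{w^{q^2},\ w^q\}\iff w\in\{a^q,\ a^{q^2}\}.$$
These two elements of $H$ are distinct, because their sum is $a$.

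**Step 2: in coordinates, $G$ is $\alpha F_\alpha$ plus an affine map.**

The cubic $T^3+T+\alpha$ is irreducible over $K$. So $\alpha\neq0$, and $E=K(\theta)$ with $\theta^3=\theta+\alpha$. For $w=x\theta+y\theta^2$, the coordinates of $w,w\theta,w\theta^2$ in the basis $1,\theta,\theta^2$ are the rows of
$$\begin{pmatrix}0&x&y\\ \alpha y&y&x\\ \alpha x&x+\alpha y&y\end{pmatrix}.$$
This matrix has trace zero, so $(x,y)\mapsto w$ is a linear bijection from $K^2$ onto the plane $H$. Its characteristic polynomial is $\chi_w$. The sum of its principal $2\times2$ minors and its determinant are therefore
$$S=x^2+\alpha xy+y^2,\qquad N=\alpha(x^3+xy^2+\alpha y^3).$$
Their product is
$$SN=\alpha\bigl(x^5+\alpha x^4y+(1+\alpha^2)xy^4+\alpha y^5\bigr).$$
Writing $\ell=x^2+y^2$, we obtain
$$G(w)=(1+S+N,\ S+S^2+SN)=\alpha F_\alpha(x,y)+(1+\ell,\ \ell+\ell^2).\tag{1}$$

The last term is $\mathbb F_2$-affine and $F_\alpha$ is quadratic, so $G$ is quadratic. By Step 1 and (Q), $G$ is APN. By (1), so is $F_\alpha$. ∎

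## 3. Proof of Theorem B

Put $\sigma=2^s$. Lines, planes and spans $\langle\,\cdot\,\rangle$ refer to $K$-subspaces of $E$. Define
$$[a,z]=(a+z)^{q+1}+a^{q+1}+z^{q+1}=a^qz+az^q.$$
This bracket is $K$-bilinear and symmetric. For $a\neq0$ it vanishes exactly when $(z/a)^q=z/a$. So $[a,z]=0$ if and only if $a,z$ are linearly dependent over $K$.

**Step 1: a nonzero bracket $[a,z]$, known up to a factor in $K^*$, determines the plane $\langle a,z\rangle$.**

The $K$-linear form $u\mapsto\operatorname{Tr}([a,z]^q u)$ is nonzero, so its kernel is a plane. This kernel contains $a$, because $[a,z]^qa=y+y^q$ with $y=a^{q^2+1}z^q$. By symmetry it contains $z$. Hence it equals $\langle a,z\rangle$, and scaling the bracket by an element of $K^*$ does not change it.

**Step 2: the map $M=L+\mathrm{id}$ sends no line or plane into itself.**

We have $Mz=(z^\sigma)^q+\mu z^\sigma$. Thus $M$ is *$\sigma$-semilinear*: it is additive, and $M(tz)=t^\sigma Mz$ for $t\in K$. It is also bijective, since $Mz=0$ with $z\neq0$ would give $\mu=(z^\sigma)^{q-1}$, and hence $\mu^{q^2+q+1}=1$.

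Suppose that $M(W)\subseteq W$ for a line or plane $W$. Then also $L(W)\subseteq W$. As $E$ is finite, the bijections $M$ and $L$ induce bijections on both $W$ and $E/W$. One of these two spaces is one-dimensional. In a coordinate $t$ on it,
$$M:t\mapsto ct^\sigma\quad(c\ne0),\qquad L:t\mapsto ct^\sigma+t.$$
Since $\gcd(\sigma-1,q-1)=1$, some $t\in K^*$ satisfies $t^{\sigma-1}=1/c$. The map induced by $L$ sends this $t$ to zero, a contradiction.

**Step 3: the derivative equation.**

Let $a\ne0$. The equation $B_f(a,z)=0$ reads
$$[La,Lz]=v[a,z].\tag{2}$$
If $a,z$ are independent, Step 1 gives $\langle La,Lz\rangle=\langle a,z\rangle$. This plane then contains $Ma=La+a$ and $Mz=Lz+z$, contrary to Step 2.

So $z=ta$ with $t\in K$, and (2) becomes
$$0=[Ma+a,\ t^\sigma Ma+ta]=(t^\sigma+t)[a,Ma].$$
By Step 2, $Ma\notin\langle a\rangle$, so $[a,Ma]\ne0$. Therefore $t^\sigma=t$, which means $t\in\mathbb F_2$ because $\gcd(s,m)=1$. The solutions of (2) are exactly $0$ and $a$, and $f$ is APN by (Q). ∎

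## 4. Two by-products

### 4.1 The switched family

Let $\operatorname{tr}:K\to\mathbb F_2$ be the absolute trace. The following result is Calderini's [3, Theorem D]. As explained there, the case $\alpha=1$ is due to Helleseth, Ichanska and Kaleyski, and to Ichanska and Kaleyski.

**Proposition C.** *Under the hypothesis of Theorem A, the function $F_\alpha(x,y)+(\alpha^{-1}\operatorname{tr}(\alpha xy),\,0)$ is APN.*

*Proof.* By (1), $\alpha$ times this function differs by an affine map from
$$\widetilde G(w)=(P+\operatorname{tr}S,\ SP).$$
It suffices to show that $\widetilde G$ has the same fibres as $G$, since Step 1 of Section 2 and (Q) then apply. The map $\widetilde G$ is constant on Galois orbits. So we need only show that $\widetilde G(w)=\widetilde G(w')$ forces $\operatorname{tr}S=\operatorname{tr}S'$, where primes refer to $w'$.

We first recall the classical identity
$$\operatorname{tr}(S^3/N^2)=\operatorname{tr}(1)\qquad(w\in H,\ w\ne0).\tag{3}$$
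To prove it, put $u=w^{q-1}$ and $h=u^2+u$. The conjugates of $w$ are $w$, $uw$ and $(1+u)w$, so $S=w^2(h+1)$ and $N=w^3h$. Hence
$$S^3/N^2=1+(u+u^2)+(h^{-1}+h^{-2}).$$
Now take the absolute trace of $E$, which restricts to $\operatorname{tr}$ on $K$ because $[E:K]$ is odd. This gives (3).

Suppose that $\widetilde G(w)=\widetilde G(w')$ and that $e=S+S'$ has $\operatorname{tr}e=1$. Then $P'=P+1$ and $SP=S'P'$. Since $P,P'\ne0$, neither equals $1$. Thus $w,w'\neq0$, and so $N,N'\ne0$. Moreover,
$$NP=P^2+P+SP=P'^2+P'+S'P'=N'P'.$$
Therefore $S/N$ and $S'/N'$ have a common value $r$, and
$$e=r(N+N')=r(e+1).$$
This gives $(1+r)e=r$, and hence $e+r^2e=r+r^2$. By (3),
$$\operatorname{tr}e=\operatorname{tr}(r^2e)=\operatorname{tr}(S^3/N^2)+\operatorname{tr}(S'^3/N'^2)=0,$$
a contradiction. ∎

### 4.2 A generalization of Theorem B, with a converse

Call a semilinear map of $E$ *irreducible* if it sends no line or plane into itself.

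**Proposition D.** *Let $m\ge2$, $\gcd(s,m)=1$ and $\sigma=2^s$. Let $M$ be any $\sigma$-semilinear map of the $K$-space $E$, and let $b,c\in K$. Then*
$$\Phi(z)=b\,(Mz)^{q+1}+[Mz,z]+c\,z^{q+1}$$
*is APN if and only if $M$ is irreducible and $bc\ne1$.*

*Proof.* For $a\ne0$, put $a_1=bMa+a$ and $a_2=Ma+ca$. Then
$$B_\Phi(a,z)=[a_1,Mz]+[a_2,z].$$

Assume that $M$ is irreducible and $bc\neq1$. Then $W=\langle a,Ma\rangle$ is a plane with basis $a_1,a_2$. Suppose that $[a_1,Mz]=[a_2,z]$. If both sides vanish, then $Mz\in\langle a_1\rangle$ and $z\in\langle a_2\rangle$. Otherwise, Step 1 of Section 3 gives $\langle a_1,Mz\rangle=\langle a_2,z\rangle$, and this plane must be $W$. In either case $z,Mz\in W$.

If $z\notin\langle a\rangle$, then $W=\langle a,z\rangle$ is invariant, which is impossible. So $z=ta$, and $0=B_\Phi(a,ta)=(t^\sigma+t)[a,Ma]$ forces $t\in\mathbb F_2$. Thus $\Phi$ is APN.

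Conversely, suppose that $W$ is an invariant line or plane, and take $0\ne a\in W$. The map $B_\Phi(a,\cdot)$ sends $W$ into the span of the brackets of elements of $W$, which has dimension $\dim W-1$. Its kernel therefore has at least $q>2$ elements, and $\Phi$ is not APN.

Finally, suppose that $M$ is irreducible and $bc=1$. Then $\Lambda=M+c\,\mathrm{id}$ is bijective, since a nonzero kernel vector would span an invariant line. For $a\neq0$, the map $z\mapsto B_\Phi(a,z)=b[\Lambda a,\Lambda z]$ has $q>2$ zeros. Again $\Phi$ is not APN. ∎

The function in Theorem B is the case $M=L+\mathrm{id}$, $b=1$, $c=1+v$. A nonzero kernel vector of $M$ or $L$ spans an $M$-invariant line. Also, $M$ has such a vector whenever $\mu^{q^2+q+1}=1$, since $\mu$ is then a $(q-1)$-th power. Consequently, **for $m\geq2$, $\gcd(s,m)=1$ and $v\in K$, the three conditions $v\ne0$, $\mu^{q^2+q+1}\ne1$ and "$L$ permutes $E$" are necessary as well as sufficient for $f$ to be APN.**

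The quadrinomials of Bracken, Byrne, Markin and McGuire [11], raised to the power $q$, also have the form $\Phi$, with $M$ a monomial. The case $b=c=0$ is the function $z\times Mz$, up to a linear change of output coordinates. Together with the identification in [10, Lemma 1], it reproves the APN property of the Göloğlu–Kölsch family [8].
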